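\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Stable Identifiability and Consistency for Bernoulli Mixtures and the Hub Model: A Threshold at Three Markers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hub model recovers a latent network from observed groups by fitting a Bernoulli mixture with one class per hub. The number of classes $K$ grows with the network, and the sample size needed to estimate an identifiable Bernoulli mixture can be exponential in $K$. Call a node a \textit{marker} of a class if its probability of appearing under that class differs by a fixed margin from its probability under every other class. This paper proves that three markers per class make any Bernoulli mixture polynomially stable: the total variation distance between two laws of labelled data is at most $K^{O(1)}$ times the distance between the laws of the unlabelled data. No rank, sparsity or further separation condition is imposed, and the markers need not be known. Consequently, a mixture on $n$ nodes with weights of order $1/K$ can be estimated entrywise at the rate $K^{O(1)}\sqrt{\log n/T}$ from $T$ observations. For the hub model, with or without a null component, two preferential followers per hub suffice to estimate the network and to select the hub set. The threshold is sharp: with one such follower per hub, there are identifiable models that require $2^{\Omega(K)}$ groups.
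\end{abstract}

\section{INTRODUCTION}

Many studies of social and animal behavior record which individuals are seen together, while the relationships that bring them together go unrecorded. The \textit{hub model} of \citet{ZW} treats these relationships as parameters. Each group is started by an unobserved member, its \textit{hub}, and the other individuals join independently with probabilities that depend on the hub. The groups then follow a Bernoulli mixture, or latent class model, with one class for each of the $n_L$ possible hubs.

\citet{ZBW} proved two kinds of results for this model. Their identifiability theorem is very general: it essentially asks that any two hubs be distinguished by one non-hub node. Their consistency theorem asks for much more, because it proceeds by recovering the hub of almost every group. When $n_L$ grows, each hub must be preferred by a set of nodes of size much larger than $n_L^3\log n_L$, and one hub may join the groups of another only with probability $O(1/n_L)$. The hub set must also be known, and its selection is posed as an open problem. The published version \citep{He} adds a penalized likelihood method for this purpose.

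Between the two theorems lies a basic question about Bernoulli mixtures with many classes. When can the parameters be estimated from polynomially many observations, if the observations cannot be clustered? This paper answers the question in terms of the number of \textit{markers} per class, a marker being a node whose probability of appearing sets one class apart from all others by a margin $d$.

Our main result is that three markers per class suffice, for every Bernoulli mixture. The joint law of the label and the observation is then a Lipschitz function of the law of the observation alone. The Lipschitz constant is polynomial in the number of classes and does not depend on the number of nodes. This yields entrywise estimation, selection of the number of classes, and classification at the Bayes risk, all with polynomial sample sizes. Two markers do not suffice, even for identifiable hub models with a known hub set. Since a hub is a marker of its own class, the number of preferential followers that a hub needs is exactly two.

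We briefly review related work. Bernoulli mixtures are not identifiable in general \citep{Gyl}. \citet{AMR} proved generic identifiability by splitting the variables into three blocks and applying the theorem of \citet{Kru}, and \citet{LP} replaced Kruskal's hypothesis by one on the ranks of subsets. The distribution itself can be learned without identifiability \citep{FOS,CM}. Known polynomial bounds for the parameters assume a separation between classes that grows with $K$ \citep{CR}, or well-conditioned parameter matrices of rank or Kruskal rank comparable to $K$ \citep{AHK,BCV}. Under an entrywise separation condition alone, the best bound we know is that of \citet{GJMRS}. It needs $2K-1$ variables, each separating all pairs of classes by $\zeta$, and $(1/\zeta)^{O(K)}$ observations. Markers resemble the anchor words and catchwords of topic models \citep{AGM,BBK}, but those must have zero or relatively small probability in the other classes.

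The closest precedent for our theorem is in noisy population recovery, where every entry of the parameter matrix equals one of two known values. There \citet{DST}, building on \citet{LZ}, obtained a polynomial bound. We borrow their idea of localizing around one class. Their inversion step relies on the two known values, whereas our parameters are arbitrary real numbers.

Section \ref{sec:mix} treats general Bernoulli mixtures, giving the setup, the stability theorem and the estimator. Section \ref{sec:hub} applies these results to the hub model and proves the lower bound. Section \ref{sec:sum} discusses limitations. The longer proofs are in the Appendix.

\section{BERNOULLI MIXTURES WITH THREE MARKERS}\label{sec:mix}
\subsection{Model setup}

A Bernoulli mixture on $n\ge 2$ nodes has parameter $\theta=(\rho,A)$. An observation $G\in\{0,1\}^n$ is generated in two steps:
\begin{enumerate}[label=(\roman*)]
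\item a label $z$ is drawn with $\mathbb{P}(z=i)=\rho_i$;
\item given $z=i$, the $G_j$ are independent with $\mathbb{P}(G_j=1\mid z=i)=A_{ij}$.
\end{enumerate}
Write $P_i$ for the product law of class $i$ and $P_\theta=\sum_i\rho_iP_i$. We observe $T$ independent copies of $G$ without their labels.

\begin{definition}
Let $0<d\le1$. Node $j$ is a \textit{marker} of class $i$ if $|A_{ij}-A_{i'j}|\ge d$ for all $i'\ne i$. The space $\cP(K,d)$ consists of the mixtures with at most $K$ classes in which all classes, with at most one exception, can be given pairwise disjoint sets of three markers.
\end{definition}

The exception accommodates a background class, such as the null component of the hub model. The markers may sit at different nodes for different members of $\cP(K,d)$.

The condition does not make clustering possible. If the weights are equal and $A_{ij}=1/2$ except at the three markers of class $i$, no rule guesses the label with probability above $8/K$. Nor does it force $A$ to have large rank. Take $K$ unit vectors $u_i$ in dimension $O(\log K)$ with pairwise inner products at most $1/2$, and let $A_{ij}=(1+\langle u_i,u_k\rangle)/2$ at three nodes $j$ assigned to class $k$. Then $d=1/4$ and $A$ has rank $O(\log K)$.

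An \textit{alignment} of two mixtures $\theta$ and $\tilde\theta$ gives their classes common labels, after classes of weight zero have been appended if necessary. Given an alignment, let
\[
\cD(\theta,\tilde\theta)=\sum_i e_i,\qquad e_i=\|\rho_iP_i-\tilde\rho_i\tilde P_i\|_1 .
\]
This is the $\ell_1$ distance between the two laws of the complete data $(z,G)$. Integrating the functions $1$ and $G_j$ gives
\begin{equation}\label{eq:entry}
|\rho_i-\tilde\rho_i|\le e_i,\qquad \rho_i|A_{ij}-\tilde A_{ij}|\le 2e_i .
\end{equation}
Throughout, $C$ is an absolute constant and $C(d)$ is a quantity of the form $(2/d)^C$. Both may change from line to line.

\subsection{Stable identifiability}

\begin{thm}\label{thm:main}
For all $n$, $K$, $d$ and all $\theta,\tilde\theta\in\cP(K,d)$, there is an alignment such that
\[
\cD(\theta,\tilde\theta)\le(2K)^{C(d)}\,\|P_\theta-P_{\tilde\theta}\|_1 .
\]
The alignment depends only on the chosen markers of the two mixtures and on the columns of $A$ and $\tilde A$ at these nodes. The inequality also holds for nonnegative weights that do not sum to one.
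\end{thm}

We make two remarks. First, the content of the theorem is the size of the constant. Exact identifiability follows from Kruskal's theorem by forming three blocks, each with one marker of every class. That argument cannot be made polynomial by bounding condition numbers, since Section \ref{sec:lower} shows that all three blocks can be exponentially ill-conditioned.

Second, the exponent must grow polynomially in $1/d$. This follows from a moment matching example of the kind used by \citet{RSS}. Let $n=3K$, $h=1/(12K)$ and $r=2K-1$. For $i=0,\ldots,r$, give weight $2^{1-r}\binom ri$ to the row whose entries all equal $ih$. The even and the odd values of $i$ form two members of $\cP(K,2h)$, and $\cD\ge h/2$ under every alignment. The difference of their laws is an $r$th finite difference, of norm at most $2^{1-r}(2nh)^r=2^{1-2r}$. Hence the exponent is at least of order $1/\{d\log(1/d)\}$ for $d=2h$.

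The proof of Theorem \ref{thm:main} rests on two propositions. Call a family of unit vectors \textit{$\gamma$-independent} if all eigenvalues of its Gram matrix are at least $\gamma$. The first proposition says that one marker per class makes most of the classes independent, with a constant that does not depend on their number.

\begin{prop}\label{prop:rank}
Let $\psi_i=\bigotimes_j(\cos\phi_{ij},\sin\phi_{ij})$, $i=1,\ldots,m$, where $|\phi_{ij}|\le\pi/4$. Let $0<\delta\le1$. Suppose that all indices $i$, with at most one exception, have distinct factors $j(i)$ such that $|\phi_{i,j(i)}-\phi_{k,j(i)}|\ge\delta$ for all $k\ne i$. Then for every $0<\eps<1$, some subfamily of size at least $(1-\eps)m$ is $\gamma$-independent, where $\log(1/\gamma)=(2/\delta)^{C_\eps}$ and $C_\eps\ge1$ depends only on $\eps$.
\end{prop}

The second proposition is a form of Kruskal's theorem that tolerates a fraction of arbitrary terms. For a three-way tensor $\Delta$ over Euclidean spaces and $\beta>0$, define the \textit{soft rank}
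\[
R_\beta(\Delta)=\max_M\sum_l\min\{1,\sigma_l(M)/\beta\},
\]
where $M$ ranges over the three flattenings of $\Delta$ into a matrix and the $\sigma_l$ are singular values. The sum equals the minimum of $\rank M_1+\|M_2\|_*/\beta$ over $M=M_1+M_2$, with $\|\cdot\|_*$ the nuclear norm. Hence $R_\beta$ is subadditive, and it does not increase when an orthogonal projection is applied to a factor.

\begin{prop}\label{prop:kruskal}
There is an absolute constant $C_1\ge1$ with the following property. Let $0<\eps,\gamma\le1/2$ and
\[
\Delta=\sum_i\alpha_i\,a_i\otimes b_i\otimes c_i-\sum_k\tilde\alpha_k\,\tilde a_k\otimes\tilde b_k\otimes\tilde c_k ,
\]
where each sum has at most $m$ terms, $\alpha_i,\tilde\alpha_k\ge0$, and each of the six families of unit vectors is $\gamma$-independent. If $R_\beta(\Delta)\le\eps m$, then all but at most $C_1\eps m$ of the terms are within Euclidean distance $(\gamma\eps)^{-C_1}\beta$ of zero or of a term of the other sum.
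\end{prop}

Together, the propositions show that if $m$ classes are misfitted by at least $\tau$, their joint contribution has soft rank of order $m$ at a constant multiple of $\tau$. Such a contribution can be cancelled only by a comparable number of further classes, misfitted by a comparable amount. The number of classes involved must therefore grow geometrically as the error shrinks geometrically, and this is the source of the polynomial bound. A random restriction of the nodes converts the Euclidean statement into one about total variation.

Theorem \ref{thm:main} assumes markers for both mixtures. With a few more markers for one of them, nothing need be assumed of the other. Let $\rho_{\min}=\min_i\rho_i$.

\begin{thm}\label{thm:free}
Suppose that $\theta$ has $K$ classes and $\rho_{\min}>0$, and that all classes, with at most one exception, have pairwise disjoint sets of seven markers. Then every Bernoulli mixture $\tilde\theta$ with at most $K$ classes has an alignment with
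\[
\cD(\theta,\tilde\theta)\le(2K/\rho_{\min})^{C(d)}\,\|P_\theta-P_{\tilde\theta}\|_1 .
\]
\end{thm}

In particular, any convergence rate for the density fitted by ordinary maximum likelihood with $K$ classes carries over to its parameters, at a polynomial cost.

\subsection{Consistency of the minimum distance estimator}

We use a penalized form of the estimator of \citet{Yat}. For $s\le n$, let $\mathcal A_s$ be the class of events $\{g:P_\theta(g_J)>P_{\tilde\theta}(g_J)\}$. Here $J$ is any set of $s$ nodes, $P_\theta(g_J)$ is a marginal probability, and $\theta,\tilde\theta$ are any mixtures with at most $K$ classes. Let $P_T$ be the empirical law and $k(\theta)$ the number of classes. Given $0<\alpha<1$, let $\hat\theta$ minimize
\[
\max_{E\in\mathcal A_s}|P_\theta(E)-P_T(E)|+t\,k(\theta),\qquad t=C_0\sqrt{\frac{Ks\log n+\log(1/\alpha)}{T}},
\]
over the compact set $\cP(K,d)$, where $C_0$ is a sufficiently large absolute constant. The estimator uses only an upper bound on the number of classes and a lower bound on the margin.

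\begin{thm}\label{thm:est}
Let the true parameter $\theta$ belong to $\cP(K,d)$. Each of the following holds with probability at least $1-\alpha$, under a suitable alignment.
\begin{enumerate}[label=(\roman*)]
\item If $s=\min\{n,6K+1\}$, then
\[
\max_i|\hat\rho_i-\rho_i|+\max_{i,j}\rho_i|\hat A_{ij}-A_{ij}|\le(2K)^{C(d)}\sqrt{\frac{\log(n/\alpha)}{T}} .
\]
If the right side is less than $\rho_{\min}$, then also $k(\hat\theta)=k(\theta)$.
\item If $s=n$, then $\cD(\hat\theta,\theta)\le(2K)^{C(d)}\sqrt{\{n\log n+\log(1/\alpha)\}/T}$.
\end{enumerate}
\end{thm}

The dependence on $n$ and $T$ in (i) is the same as when the labels are observed. Part (ii) controls classification. The error rates of any rule under $\theta$ and $\hat\theta$ differ by at most $\cD/2$, so the Bayes rule of $\hat\theta$ has excess risk at most $\cD(\hat\theta,\theta)$. It is therefore label consistent whenever the rule that knows $\theta$ is, provided the bound in (ii) tends to zero.

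\section{THE HUB MODEL WITH AN UNKNOWN HUB SET}\label{sec:hub}
\subsection{Model setup}

In the hub model the classes are indexed by a set $V_L$ of $n_L$ nodes, the \textit{leaders}, and $A_{ii}=1$ for $i\in V_L$. The other nodes are \textit{followers}. There may also be a \textit{null component}, indexed by $0$, which generates groups without a hub. We say that a follower $j$ \textit{prefers} leader $i$ if $A_{ij}-A_{i'j}\ge d$ for every other class $i'$. This is the notion of preference in the consistency theorems of \citet{ZBW}. We do not assume that $V_L$, the preferential followers, or the presence of a null component are known.

\subsection{Consistency with two preferential followers}

Compute $\hat\theta$ as in Theorem \ref{thm:est}(i), with any $K\ge n_L+1$. Declare node $j$ to be the hub of fitted class $i$ if $\hat A_{ij}>1-d/2$, and declare a fitted class without such a node to be the null component.

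\begin{thm}\label{thm:hub}
Assume
\begin{enumerate}[label=(\roman*)]
\item $A_{ij}\le1-d$ for all classes $i$ and nodes $j\ne i$;
\item every leader is preferred by at least two followers.
\end{enumerate}
Let $0<\eps<d/2$ and $T\ge(2K)^{C(d)}(\rho_{\min}\eps)^{-2}\log(n/\alpha)$. Then with probability at least $1-\alpha$, the hub set and the presence of the null component are recovered exactly, and every entry of $\rho$ and $A$ is estimated to within $\eps$.
\end{thm}

\begin{proof}
Each leader and two followers who prefer it form a set of three markers, and these sets are disjoint. So $\theta\in\cP(K,d)$, and Theorem \ref{thm:est}(i) gives the correct number of classes and entrywise error at most $\eps$. By condition (i), the entries of $\hat A$ above $1-d/2$ are then exactly the estimates of the $A_{ii}$.
\end{proof}

The theorem allows a third of all nodes to be leaders, and it allows leaders to join each other's groups with constant probability.

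\subsection{A lower bound with one preferential follower}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every even $n_L$ there are two hub models on $n=2n_L$ nodes, with the same hub set and no null component, such that
\begin{enumerate}[label=(\roman*)]
\item in both, $\rho_i\ge1/(n_L+2)$, $A_{ij}\le1/2$ for $j\ne i$, and every leader is preferred by one follower with $d=1/4$;
\item for every estimator $\hat A$, under at least one of the two models,
\[
\mathbb{P}\Big(\max_{i,j}|\hat A_{ij}-A_{ij}|\ge\tfrac18\Big)\ge\tfrac12\big(1-T\,2^{-n_L/2}\big).
\]
\end{enumerate}
\end{thm}

By (i), both models have two markers per class, and both satisfy the identifiability conditions of Theorem 1 of \citet{ZBW}.

\begin{proof}
Let $n_L=2m$, and split the leaders into the halves $\{1,\ldots,m\}$ and $\{m+1,\ldots,2m\}$. For distinct leaders $i$ and $j$, put $A_{ij}=0$ if they lie in the same half and $j<i$, and $A_{ij}=1/2$ otherwise. Let $Q_i$ be the law of the leaders' indicators in class $i$. Then $Q_i$ is the uniform law $U$ conditioned on $i$ being the first leader present in its half. Hence
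\begin{equation}\label{eq:chain}
\sum_{i=1}^m2^{-i}Q_i=U-2^{-m}U_1,\qquad\sum_{i=1}^m2^{-i}Q_{m+i}=U-2^{-m}U_2,
\end{equation}
where $U_1$ and $U_2$ are $U$ conditioned on the first or the second half being absent.

Given $x\in[0,2]^{2m}$, let $Z=\sum_i(2+x_i)$ and $\rho_i=(2+x_i)/Z$. Let follower $n_L+i$ appear with probability $1/(2+x_i)$ in class $i$ and never in another class. The law of a group is
\[
Z^{-1}\sum_iQ_i\otimes\big\{\delta_{\{n_L+i\}}+(1+x_i)\delta_\emptyset\big\},
\]
where the second factor records the set of followers present. For the first model take $x_i=2^{2-i}$ and $x_{m+i}=0$, $i=1,\ldots,m$. For the second, exchange the two halves of $x$. Both have the same $Z\in[4,2n_L+4]$, and (i) holds. By \eqref{eq:chain} the laws differ by $4Z^{-1}2^{-m}(U_2-U_1)\otimes\delta_\emptyset$, so the laws of $T$ groups are within $T2^{-m}$ in total variation. Since $A_{1,n_L+1}$ is $1/4$ in one model and $1/2$ in the other, (ii) follows from the two-point testing bound.
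\end{proof}

Equation \eqref{eq:chain} also shows that the laws $Q_i$ are within $O(2^{-m})$ of being linearly dependent, although each has a marker. The mixture with classes $Q_i\otimes Q_i\otimes Q_i$ thus has three exponentially ill-conditioned blocks, and Theorem \ref{thm:main} still applies to it.

\section{SUMMARY AND DISCUSSION}\label{sec:sum}

For a fixed margin, three markers per class reduce the cost of not observing the labels of a Bernoulli mixture to a polynomial factor, whereas with two markers the cost can be exponential. In the hub model this gives consistent estimation of the network and of the hub set with two preferential followers per leader.

The results have two limitations. First, the exponent $C(d)$ produced by the proof is very large. Where the conditions of \citet{ZBW} hold, their theorem requires fewer groups, and it also permits $d$ to shrink faster. Second, our bounds concern sample size only, since the estimator involves an exhaustive search. We leave open the optimal exponent, the existence of a polynomial-time estimator on $\cP(K,d)$, and whether seven can be replaced by three in Theorem \ref{thm:free}.

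\section*{Appendix}

We write $|x|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $\|x\|_H^2=x^*Hx$. The first lemma describes how a Gram matrix changes when one tensor factor is added. Part (ii) is an analogue of the bounds of \citet{Smi} on the condition number of an eigenvalue. Part (iii) uses the classical method of perturbation determinants \citep{GK}.

\begin{lemma}\label{lem:one}
Let $H$ be real and positive definite, let $U$ be diagonal with entries $e^{\sqrt{-1}\,\phi_k}$, and let $W=U^2$. Let $H'=(UHU^*+U^*HU)/2$, so that $H'_{kl}=H_{kl}\cos(\phi_k-\phi_l)$, and put $g=\log\det H'-\log\det H$.
\begin{enumerate}[label=(\roman*)]
\item $g\ge0$, and $(H'^{-1})_{kk}\le(H^{-1})_{kk}$ for all $k$.
\item If $0<\delta\le1$, $\phi_i=0$, and $\delta\le|\phi_k|\le\pi/2$ for $k\ne i$, then $\log\{H_{ii}(H^{-1})_{ii}\}\le4g/\delta^2$.
\item For $0<\eps<1$, integers $r\ge0$ and all $x$,
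\[
\|W^rx\|_H^2\le4\,(4/\eps)^{2r}\exp\Big(\frac{1+\eps}{1-\eps}\,g\Big)\|x\|_H^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the concavity of $\log\det$ and the operator convexity of the inverse, since conjugation by $U$ preserves the diagonal. For the rest put $X=H^{1/2}WH^{-1/2}$. As $H'=U(H+W^*HW)U^*/2$, we have $e^g=\det\{(I+X^*X)/2\}$.

(ii) The eigenvalue $1$ of $X$ has right eigenvector $H^{1/2}e_i$ and left eigenvector $e_i^\top H^{-1/2}$. Choose an orthonormal basis in which $X$ is upper triangular, with diagonal $w_1=1,w_2,\ldots$. Then $|w_r|=1$, and $|1-w_r|\ge2\sin\delta\ge\delta$ for $r\ge2$. The left eigenvector $y$ with $y_1=1$ satisfies $|y|^2=H_{ii}(H^{-1})_{ii}$.

Fix $r\ge2$. Let $Y$ be the leading block of $X$ of order $r-1$, let $b$ be the part of column $r$ above the diagonal, and let $y'=(y_1,\ldots,y_{r-1})$. By the Schur complement formula, passing from $Y$ to the leading block of order $r$ multiplies $\det\{(I+Y^*Y)/2\}$ by $1+\xi_r$, where $\xi_r=b^*(I+YY^*)^{-1}b/2$. Thus $e^g=\prod_{r\ge2}(1+\xi_r)$. Also $y'Y=y'$ and $y_r=y'b/(1-w_r)$. By Cauchy--Schwarz,
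\[
|y'b|^2\le y'(I+YY^*)y'^*\cdot2\xi_r=4\xi_r|y'|^2 .
\]
Therefore $|y|^2\le\prod_r(1+4\xi_r/\delta^2)\le\prod_r(1+\xi_r)^{4/\delta^2}$, as claimed.

(iii) Since $H$ is real, the complex conjugate of $X$ is $X^{-1}$. The singular values $\sigma_l$ of $X$ other than $1$ therefore come in reciprocal pairs, and
\[
e^g=\prod_{\sigma_l>1}\Big(\frac{\sigma_l+\sigma_l^{-1}}2\Big)^2\ge M^2,\qquad M=\prod_l\max\{1,\sigma_l/2\}.
\]
Obtain $X_0$ from $X$ by truncating the singular values at $2$. For $|z|\le1/4$ we have $\|(I-zX_0)^{-1}\|\le2$, so the $l$th singular value of
\[
B(z)=(I-zX)(I-zX_0)^{-1}=I-z(X-X_0)(I-zX_0)^{-1}
\]
is at most $\max\{1,\sigma_l/2\}$. The eigenvalues of $X$ have modulus one, so $B(z)$ is invertible. It follows that $|\det B|\le M$ and $\|B^{-1}\|\le M/|\det B|$. The function $\log(M/|\det B(z)|)$ is nonnegative and harmonic, and it equals $\log M$ at $0$. Harnack's inequality gives
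\[
\|(I-zX)^{-1}\|\le2\|B(z)^{-1}\|\le2M^{(1+\eps)/(1-\eps)}\qquad\text{for }|z|=\eps/4 .
\]
By Cauchy's estimate, $\|X^r\|\le2(4/\eps)^rM^{(1+\eps)/(1-\eps)}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
It suffices to find a subfamily of size at least $(1-16\eps)m$ when $\eps<1/16$. Call $i$ \textit{marked} if $j(i)$ is defined. For a set $S$ of indices, let $\Gamma_S$ be the Gram matrix of $(\psi_i)_{i\in S}$, and let $\nu(S,\eta)$ be the number of its eigenvalues that are at most $\eta$. For a set $J\subset S$ of marked indices, let $\Gamma_S(J)$ be the Gram matrix computed from the factors $j(i)$, $i\in J$, alone. Thus $\Gamma_S(\emptyset)$ has all entries equal to $1$. Adding a factor changes $\Gamma_S(J)+\eta I$ as in Lemma \ref{lem:one}. For the factor $j(i)$ we shift all angles by a constant, so that the hypothesis of part (ii) holds.

\medskip\noindent\textit{Step 1.} Let $J\ne\emptyset$, $\Gamma=\Gamma_S(J)$ and $L=\Gamma(\Gamma+I)^{-1}$. We claim that
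\begin{equation}\label{eq:lev}
\max_{i\in J}L_{ii}\ge\frac{\delta^4|J|}{162\,m}.
\end{equation}
Let $\Gamma_0=\Gamma_J(J)$, $H_0=\Gamma_0+e^{-1}I$ and $F=\log\det(eH_0)$. Build $\Gamma_0$ by adding its factors one at a time. Parts (i) and (ii) of Lemma \ref{lem:one}, followed by Hadamard's inequality, give
\[
F\ge\frac{\delta^2}4\sum_{i\in J}\log(H_0^{-1})_{ii}\ge\frac{\delta^2}4\log\det H_0^{-1}=\frac{\delta^2}4(|J|-F).
\]
So $F\ge\delta^2|J|/5$. Since $\log(1+x)\le\sqrt x$, we get $\tr\Gamma_0^{1/2}\ge\delta^2|J|/9$. Write $\Gamma=\Psi^\top\Psi$, and let $\Psi_J=O\Gamma_0^{1/2}$ be the polar decomposition of the columns indexed by $J$. With $\Sigma=I+\Psi\Psi^\top$ we have $L=\Psi^\top\Sigma^{-1}\Psi$, so Cauchy--Schwarz gives
\[
(\tr\Gamma_0^{1/2})^2=(\tr O^\top\Psi_J)^2\le\tr(O^\top\Sigma O)\,\tr(\Psi_J^\top\Sigma^{-1}\Psi_J)\le2m\sum_{i\in J}L_{ii}.
\]
This proves \eqref{eq:lev}.

\medskip\noindent\textit{Step 2.} Put $a=\eps\delta^2/\{23\log(4/\eps)\}$ and $\tau_0=(\eps\delta/8)^{20}$. Let $\eta>0$ satisfy $\tau:=\eta^a\le\tau_0$, and define
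\[
S^+=\{i\in S:\ \eta\,[(\Gamma_S+\eta I)^{-1}]_{ii}\ge\tau\}.
\]
We claim that
\begin{equation}\label{eq:few}
\nu(S,\eta)\le|S\setminus S^+|+5\eps m .
\end{equation}
We may assume $S\ne\emptyset$. Let $J\subset S^+$ be a set of at least $\eps m$ marked indices. By \eqref{eq:lev}, some $i\in J$ has $L_{ii}\ge\tau$. Apply Lemma \ref{lem:one} with $H=\Gamma_S(J\setminus\{i\})+\eta I$ and $H'=\Gamma_S(J)+\eta I$. The vector $c=\eta H^{-1}e_i$ has $|c|\le1$ and $\|c\|_H^2\le\eta$. By part (i) and the definition of $S^+$, it also has $c_i\ge\tau$. Let
\[
x=U\Big(\frac{I+W}2\Big)^rc,\qquad r=\lceil6\delta^{-2}\log(1/\tau)\rceil .
\]
Then $x_i=c_i$, and $|x_k|\le(\cos\delta)^r|c_k|\le\tau^3|c_k|$ for $k\ne i$. Since $L^2\preceq H'$ and $\|L\|\le1$,
\[
\|x\|_{H'}\ge|(Lx)_i|\ge\tau^2-\tau^3\ge\tau^3 .
\]
On the other hand, $\|x\|_{H'}^2=(\|U^*x\|_H^2+\|Ux\|_H^2)/2$, and both $U^*x$ and $Ux$ are convex combinations of $c,Wc,\ldots,W^{r+1}c$. Part (iii) therefore gives
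\[
\frac{1+\eps}{1-\eps}\,g\ge\log\frac1\eta-6\log\frac1\tau-(2r+3)\log\frac4\eps\ge\log\frac1\eta-\frac{23}{\delta^2}\log\frac4\eps\log\frac1\tau=(1-\eps)\log\frac1\eta .
\]
Hence $g\ge(1-3\eps)\log(1/\eta)$.

Start with $J$ equal to the set of marked indices in $S^+$, and remove such indices $i$ one at a time until $|J|<\eps m$. There are at least $|S^+|-1-\eps m$ removals. Moreover $\log\det\{I+\Gamma_S(\emptyset)/\eta\}\ge\log(1/\eta)$. Since no factor decreases the determinant,
\[
\log\det(I+\Gamma_S/\eta)\ge(1-3\eps)(|S^+|-\eps m)\log(1/\eta).
\]
An eigenvalue $\lambda$ contributes at most $1$ to the left side if $\lambda\le\eta$, and at most $\log(1/\eta)+\lambda$ otherwise. The left side is thus at most $\{|S|-\nu(S,\eta)\}\log(1/\eta)+2m$. As $\log(1/\eta)\ge2/\eps$, \eqref{eq:few} follows.

\medskip\noindent\textit{Step 3.} In the same notation, we claim that
\begin{equation}\label{eq:pass}
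\nu(S^+,\tau^{1/5})\ge\nu(S,\eta)-3\tau^{1/4}m .
\end{equation}
Let $E$ be spanned by the eigenvectors of $\Gamma_S$ with eigenvalue at most $\eta$. Split $c\in E$ as $c_++c_-$, supported on $S^+$ and $S\setminus S^+$ respectively. The projection onto $E$ is at most $2\eta(\Gamma_S+\eta I)^{-1}$, so the quadratic form $|c_-|^2$ has trace at most $2\tau m$ on $E$. Hence $|c_-|^2\le\tau^{1/2}|c|^2$ on a subspace of $E$ of codimension at most $2\tau^{1/2}m$. Require also that $c_-$ be orthogonal to the eigenvectors of $\Gamma_{S\setminus S^+}$ with eigenvalue above $\tau^{-1/4}$. This imposes at most $\tau^{1/4}m$ linear conditions. On the remaining subspace $\|c_-\|_{\Gamma_S}^2\le\tau^{1/4}|c|^2$ and $|c|^2\le2|c_+|^2$, so
\[
\|c_+\|_{\Gamma_S}^2\le(\eta^{1/2}+\tau^{1/8})^2|c|^2\le8\tau^{1/4}|c_+|^2\le\tau^{1/5}|c_+|^2 .
\]
The map $c\mapsto c_+$ is injective on this subspace, and \eqref{eq:pass} follows.

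\medskip\noindent\textit{Step 4.} Let $\ell=\lceil1/\eps\rceil$. Define $\eta_0,\ldots,\eta_\ell$ by $\eta_\ell=\tau_0$ and $\eta_{r+1}=\eta_r^{a/5}$. Let $S_0=\{1,\ldots,m\}$, and let $S_{r+1}$ be the set $S_r^+$ formed with $\eta=\eta_r$. Some $r<\ell$ has $|S_r\setminus S_{r+1}|\le\eps m$. By \eqref{eq:pass} and \eqref{eq:few},
\[
\nu(S_0,\eta_0)\le\nu(S_r,\eta_r)+3\ell\tau_0^{1/4}m\le7\eps m .
\]
If $7\eps m<1$, the whole family is $\eta_0$-independent. Otherwise, note that $\Gamma_{S_0}\succeq\eta_0\Pi$ for an orthogonal projection $\Pi$ of rank at least $(1-7\eps)m$. We use the Bourgain--Tzafriri restricted invertibility theorem in the form of \citet[Theorem 2]{SS}: an $m\times m$ orthogonal projection of rank $k$ has a principal submatrix of order at least $\lfloor(1-\eps)^2k\rfloor$ whose eigenvalues are all at least $\eps^2k/m$. This gives a subfamily of size at least $(1-9\eps)m-1\ge(1-16\eps)m$ that is $(\eta_0\eps^2/2)$-independent. Finally, $\log(1/\eta_0)=(5/a)^\ell\log(1/\tau_0)$ is bounded as required.
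\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kruskal}]
In this proof \textit{few} means at most $C\eps m$, and \textit{small} means of norm at most $(\gamma\eps)^{-C}\beta$. A tensor is \textit{negligible} if its soft rank $R_{\beta'}$ is at most $C\eps m$ for some small $\beta'$. The absolute constant $C$ increases a bounded number of times. By subadditivity, a negligible tensor remains negligible after adding a few arbitrary rank-one tensors, or $O(m)$ small rank-one tensors. It also remains negligible after projecting a factor. The letter $Q$ always denotes an orthogonal projection whose kernel has few dimensions. A $\gamma$-independent family $(x_i)$ has a dual family $(x_i^*)$ in its span, and the matrix with columns $x_i^*$ has norm at most $\gamma^{-1/2}$. We first record two facts.

\medskip\noindent\textit{Fact (a).} If $(x_i)$ is $\gamma$-independent, the Gram matrix of $(Qx_i)$ is at least $\gamma(I-\Pi)$ for an orthogonal projection $\Pi$ of rank at most $\dim\ker Q$.

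Indeed, let $I-\Pi$ project onto the space of vectors $y$ for which $\sum y_ix_i^*$ lies in the range of $Q$. For $y=(I-\Pi)c$,
\[
|y|^2=\Big\langle\sum y_ix_i^*,\sum c_iQx_i\Big\rangle\le\gamma^{-1/2}|y|\,\Big|\sum c_iQx_i\Big| ,
\]
which is the claim. Call $i$ \textit{good} if $\Pi_{ii}\le1/4$. All but a few indices are good. For good $i$ we have $|Qx_i|\ge\sqrt{\gamma/2}$. For two good indices, the corresponding $2\times2$ Gram matrix is at least $(\gamma/2)I$, so the sine of the angle between their vectors $Qx_i$ is at least $\sqrt{\gamma/2}$.

\medskip\noindent\textit{Fact (b).} If $(y_i)$ and $(z_i)$ are $\gamma$-independent and $\sum_ix_i\otimes Qy_i\otimes Q'z_i$ is negligible, then all but a few of the $x_i$ are small.

To see this, write $x_i=|x_i|u_i$ with $|u_i|=1$. The second flattening is $Y\diag(|x_i|)Z^\top$, where $Y$ has columns $Qy_i$ and $Z$ has columns $u_i\otimes Q'z_i$. By (a) and the Schur product theorem, both $Y^\top Y$ and $Z^\top Z$ are bounded below by matrices $\gamma(I-B)$ with $B\succeq0$ and $\tr B\le C\eps m$. So all but a few of their eigenvalues are at least $\gamma/2$. For any $s>0$, the number of singular values of the flattening that are at least $s\gamma/2$ is therefore at least $\#\{i:|x_i|\ge s\}$ minus a few. Taking $s=2\beta'/\gamma$ proves (b).

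\medskip\noindent\textit{Step 1: matching the terms.} Let $Q_1$ annihilate the left singular vectors of the first flattening of $\Delta$ whose singular values are at least $\beta$. After $Q_1$ is applied to the first factor, $\Delta$ has squared norm at most $\eps m\beta^2$. Write $b_i=\sum_k\mu_{ik}\tilde b_k+b_i^\perp$, where $\mu_{ik}=\langle\tilde b_k^*,b_i\rangle$ and $b_i^\perp$ is orthogonal to all $\tilde b_k$. Contract the third factor with $c_i^*$. In the second factor, either contract with $\tilde b_k^*$ or project away from the span of the $\tilde b_k$. This gives
\begin{align}
\sum_{i,k}\big|\alpha_i\mu_{ik}Q_1a_i-\tilde\alpha_k\langle c_i^*,\tilde c_k\rangle Q_1\tilde a_k\big|^2&\le\eps m\beta^2/\gamma^2,\label{eq:c1}\\
\sum_i\alpha_i^2|Q_1a_i|^2|b_i^\perp|^2&\le\eps m\beta^2/\gamma .\label{eq:c2}
\end{align}

Define good indices by applying (a) to $(Q_1a_i)$ and to $(Q_1\tilde a_k)$. Join $i$ and $k$ if $Q_1a_i$ and $Q_1\tilde a_k$ are nonzero and the sine of the angle between them is less than $\sqrt\gamma/4$. This sine is a metric on lines, so every index, good or not, has at most one good neighbor. In particular, only a few good indices have a neighbor that is not good. If $i$ is good and is not joined to $k$, the $(i,k)$ vector in \eqref{eq:c1} has norm at least $\alpha_i|\mu_{ik}|\gamma/6$. By Markov's inequality, all but a few $i$ are thus \textit{regular} in the following sense: $i$ is good, it has at most one neighbor $k(i)$, and
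\[
\alpha_i\Big(|b_i^\perp|^2+\sum_{k\text{ not joined to }i}\mu_{ik}^2\Big)^{1/2}\quad\text{is small.}
\]

Let $Q_2$ annihilate the left singular vectors of the matrix $(\tilde b_k)$ whose singular values exceed $\eps^{-1/2}$. There are at most $\eps m$ of them. If a regular $i$ has no neighbor, then $\alpha_iQ_2b_i$ is small. By (a), $\alpha_i$ is then small for all but a few isolated $i$. Exchanging the two sums, $\tilde\alpha_k$ is small for all but a few isolated $k$. If a regular $i$ has a neighbor, then the first of the two vectors
\begin{equation}\label{eq:close}
\alpha_iQ_2\big(b_i-\mu_i\tilde b_{k(i)}\big),\qquad\alpha_iQ_3\big(c_i-\nu_i\tilde c_{k(i)}\big)
\end{equation}
is small, where $\mu_i=\mu_{i,k(i)}$. Exchanging the second and third factors leaves the graph unchanged. It shows that, with a few more exceptions, the second vector is small too, for a suitable $Q_3$ and $\nu_i=\langle\tilde c_{k(i)}^*,c_i\rangle$. Note that $|\mu_i|,|\nu_i|\le\gamma^{-1/2}$.

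Let $I_0$ be the set of non-exceptional $i$ that have a neighbor. The map $k(\cdot)$ is injective on $I_0$. An index $k\notin k(I_0)$ is isolated, or is not good, or is the unique good neighbor of an exceptional $i$. Hence all but a few of the terms outside $I_0$ and $k(I_0)$ are small.

\medskip\noindent\textit{Step 2: comparing matched terms.} All sums now run over $I_0$, and we omit the subscripts $i$ and $k(i)$. By Step 1, $\sum(\alpha\,a\otimes b\otimes c-\tilde\alpha\,\tilde a\otimes\tilde b\otimes\tilde c)$ is negligible. Applying $Q_2$ and $Q_3$ and using \eqref{eq:close}, we find that
\[
\sum(\alpha\mu\nu\,a-\tilde\alpha\tilde a)\otimes Q_2\tilde b\otimes Q_3\tilde c
\]
is negligible. By (b), $\alpha\mu\nu\,a-\tilde\alpha\tilde a$ is small for all but a few $i$. It follows that $\sum\alpha\,a\otimes(b\otimes c-\mu\nu\,\tilde b\otimes\tilde c)$ is negligible. Applying $Q_3$ alone and using \eqref{eq:close}, so is $\sum a\otimes\alpha(b-\mu\tilde b)\otimes Q_3c$. By (b) with the factors permuted, $\alpha(b-\mu\tilde b)$ is small for all but a few $i$. The same holds for $\alpha(c-\nu\tilde c)$. The difference of two matched terms equals
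\[
a\otimes\alpha(b-\mu\tilde b)\otimes c+\mu\,a\otimes\tilde b\otimes\alpha(c-\nu\tilde c)+(\alpha\mu\nu\,a-\tilde\alpha\tilde a)\otimes\tilde b\otimes\tilde c ,
\]
so it is small for all but a few $i\in I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first fix the constants. Let
\[
\eps_0=\frac1{2C_1},\qquad p=\frac{\eps_0}{1024},\qquad\lambda=\sqrt{p/7},\qquad\delta=\frac{\lambda d}5 .
\]
Let $\gamma\le1/2$ be given by Proposition \ref{prop:rank} for $\delta$ and $\eps=\eps_0/36$, and let $\beta=(\gamma\eps_0)^{C_1}\delta/5$. Choose $q\in(0,1/2]$ so that
\[
\kappa:=\frac{\beta^{-q}}{1-q}\le1+\frac{\eps_0}8,\qquad(2/\lambda)^q\le2 .
\]
This is possible with $1/q\le C\log(1/\beta)\le C(d)$. The proof never uses that the weights sum to one.

\medskip\noindent\textit{Step 1: the alignment.} In each mixture designate exactly one class as exceptional, and fix disjoint triples of markers for the others. Let $j(i)$ be the first marker of a non-exceptional class $i$ of $\theta$. A class $k$ of $\tilde\theta$ \textit{points to} the first non-exceptional $i$ with $|\tilde A_{k,j(i)}-A_{i,j(i)}|<d/2$, and $j(i)$ is then called its \textit{witness}. If there is no such $i$, it points to the exceptional class of $\theta$. Classes of $\theta$ point to classes of $\tilde\theta$ in the same way. We align two classes if they point to each other, and align every other class with a class of weight zero.

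A \textit{unit} is a pair of classes that point to each other, or a single class that is in no such pair. There are at most $2K$ units. The \textit{guards} of a unit are the markers and witnesses of its classes, so there are at most eight. We claim that if $i$ and $k$ lie in different units, then
\begin{equation}\label{eq:guard}
|A_{ij}-\tilde A_{kj}|\ge d/2\quad\text{at some guard $j$ of one of the two units.}
\end{equation}
By symmetry, suppose that $k$ points to $i'\ne i$. If $i'$ is exceptional, take $j=j(i)$. Otherwise take the witness $j=j(i')$, at which $|A_{ij}-A_{i'j}|\ge d$.

Next, color the nodes with three colors so that every triple of markers, in either mixture, receives all three. To do so, form the bipartite multigraph whose vertices are the triples of the two mixtures and whose edges are the marker nodes, attaching a node that lies in only one triple to a new vertex. Its maximum degree is at most three, so K\H{o}nig's theorem gives a proper edge coloring with three colors. The other nodes are colored arbitrarily.

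\medskip\noindent\textit{Step 2: reduction to few nodes.} For a single class $u$, let $D_u$ be its weight. For a pair $u=(i,k)$, let
\[
D_u=|\rho_i-\tilde\rho_k|+\max\{\rho_i,\tilde\rho_k\}\sum_j|A_{ij}-\tilde A_{kj}| .
\]
We shall prove that on any number $N$ of nodes,
\begin{equation}\label{eq:goal}
D:=\max_uD_u\le(CK)^{5/q}(16N/\lambda)^3\,\|P_\theta-P_{\tilde\theta}\|_1 .
\end{equation}
This implies the theorem. Given a pair $(i,k)$, keep the at most $6K$ marker nodes. Replace all other nodes by the indicator of an event that attains the total variation distance between their laws in classes $i$ and $k$. The result is two Bernoulli mixtures on $N\le6K+1$ nodes, with the same units and no larger $\ell_1$ distance. Total variation is subadditive over independent coordinates, so the original $\|\rho_iP_i-\tilde\rho_k\tilde P_k\|_1$ is at most twice the new $D_u$. For a single class use any event. Summing over the units gives the theorem.

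\medskip\noindent\textit{Step 3: localization.} Assume $D>0$. Choose a unit $o$ with $D_o=D$, and let $(A^o_j)$ be the row of its heavier class, or of its only class. Replace each $G_j$, independently, by a random sign with conditional mean $(G_j-A^o_j)/2$. This does not increase the $\ell_1$ distance. With respect to the uniform law on $\{-1,1\}^N$, a class with row $(A_{ij})$ now has density
\[
f_v(x)=\prod_j(1+v_jx_j),\qquad v_j=(A_{ij}-A_j^o)/2\in[-\tfrac12,\tfrac12].
\]
Let $t_u$ be the sum of the weighted densities in unit $u$, with a minus sign for a class of $\tilde\theta$, and let $\Delta=\sum_ut_u$. We regard these functions as multilinear polynomials.

Draw a random restriction $\omega$ as follows. Independently, each coordinate is \textit{fixed} to $+1$ or to $-1$ with probability $p/2$ each, and is \textit{free} otherwise. For a multilinear $h$, let $h^\omega(y)$ be obtained by substituting the fixed values and putting $x_j=\lambda y_j$ at the free coordinates. Norms of $h^\omega$ refer to uniform signs $y$. Replacing $x_j$ by $\lambda y_j$ is an averaging operation, so
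\begin{equation}\label{eq:L1}
\E\|\Delta^\omega\|_1\le\|P_\theta-P_{\tilde\theta}\|_1 .
\end{equation}

The quantity $\E\|f_v^\omega\|_4^{1/2}$ is a product over the coordinates. Its $j$th factor is
\[
\frac p2\big(\sqrt{1+v_j}+\sqrt{1-v_j}\big)+(1-p)(1+6\lambda^2v_j^2+\lambda^4v_j^4)^{1/8}\le1-\frac{pv_j^2}8+\frac{7\lambda^2v_j^2}8=1 .
\]
Hence $\E\|f_v^\omega\|_4^q\le1$. On $[-1,1]^N$ we have $|\log f_v-\log f_{\tilde v}|\le2\sum_j|v_j-\tilde v_j|$, so a pair with densities $f_v$ and $f_{\tilde v}$ satisfies $|t_u|\le D_u(f_v+f_{\tilde v})$ there. Consequently $\E\|\Delta^\omega\|_4^q\le\sum_u\E\|t_u^\omega\|_4^q\le4KD^q$. Now use $\|h\|_2\le\|h\|_1^{1/3}\|h\|_4^{2/3}$, H\"older's inequality and \eqref{eq:L1} to obtain
\begin{equation}\label{eq:upper}
\E\|\Delta^\omega\|_2^q\le\|P_\theta-P_{\tilde\theta}\|_1^{q/3}\,(4KD^q)^{2/3}.
\end{equation}

Let $w_u=\|t_u^\omega\|_2$. We claim that
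\begin{equation}\label{eq:lowero}
\E w_o^q\ge\frac12\Big(\frac{\lambda D}{16N}\Big)^q .
\end{equation}
If $o$ is a single class, then $w_o=D$. Otherwise $\pm t_o=\rho-\rho'f_v$ with $\rho\ge\rho'$, and $D=\rho-\rho'+\rho s$, where $s=2\sum_j|v_j|$. If $\rho s<D/4$, then $s<1/3$ and $f_v\le e^{s/2}\le1+s$, so $|t_o|\ge\rho-\rho'-\rho s\ge D/2$ throughout $[-1,1]^N$. If $\rho s\ge D/4$, choose $j$ with $|v_j|\ge s/(2N)$. With probability $1-p$ this coordinate is free. The distance from the constant $\rho$ to the line spanned by $f_v^\omega$ is then at least $\rho\sin\arctan(\lambda|v_j|)\ge\lambda D/(16N)$. This proves \eqref{eq:lowero}.

\medskip\noindent\textit{Step 4: one scale.} Fix $\omega$. Group the free coordinates by color, so that functions of $y$ become three-way tensors. In the orthonormal bases $(1,y_j)$, each $f_v^\omega$ is a positive multiple of $\bigotimes_{j\text{ free}}(\cos\phi_j,\sin\phi_j)$, where $\phi_j=\arctan(\lambda v_j)$. A difference of at least $d/2$ between two entries of a column becomes a difference of at least $\delta$ between the angles. Call a unit \textit{intact} if all its guards are free, and \textit{broken} otherwise.

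Fix $\tau>0$. Suppose that $m$ intact units and $b$ broken units have $w_u\ge\tau$. The classes in these intact units give six families of unit vectors, one for each mixture and color, and Proposition \ref{prop:rank} applies to each. After discarding at most $\eps_0m/6$ units, we obtain a set $S$ of units on which all six families are $\gamma$-independent.

Each unit in $S$ has a term of norm at least $\tau/2$. This term is at distance at least $\tau$ from its partner, if it has one. By \eqref{eq:guard}, it is at distance at least $(\tau/2)\sin\delta\ge\delta\tau/4$ from every other term in $S$ of the opposite mixture. All these bounds exceed $(\gamma\eps_0)^{-C_1}\beta\tau=\delta\tau/5$. Since $C_1\eps_0=1/2$, Proposition \ref{prop:kruskal} implies that
\[
R_{\beta\tau}\Big(\sum_{u\in S}t_u^\omega\Big)\ge\eps_0|S|\ge\frac56\,\eps_0m .
\]
The flattenings of $t_u^\omega$ have rank at most $2$, and those of $\Delta^\omega$ have rank at most $2K$. The discarded units thus contribute at most $\eps_0m/3$ to the soft rank, and subadditivity gives
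\begin{equation}\label{eq:scale}
\frac{\eps_0}2(m+b)\le2K\min\Big\{1,\frac{\|\Delta^\omega\|_2}{\beta\tau}\Big\}+3b+2\sum_{u:\,w_u<\tau}\min\Big\{1,\frac{w_u}{\beta\tau}\Big\}.
\end{equation}

\medskip\noindent\textit{Step 5: all scales.} Integrate \eqref{eq:scale} against $q\tau^{q-1}d\tau$. The integral of $\min\{1,w/(\beta\tau)\}$ is $\kappa w^q$ over $\tau>0$, and $(\kappa-1)w^q$ over $\tau>w$. Since $2(\kappa-1)\le\eps_0/4$, the last sum is absorbed by the left side, and
\begin{equation}\label{eq:all}
\sum_uw_u^q\le\frac{16}{\eps_0}\Big(K\|\Delta^\omega\|_2^q+\sum_{u\text{ broken}}w_u^q\Big).
\end{equation}

It remains to bound the broken units. Fix $u$ and a coordinate $j$, and condition on the states of the other coordinates. Then $t_u$ takes the form $h_0+x_jh_1$. If $j$ is free, $w_u^2=\|h_0\|_2^2+\lambda^2\|h_1\|_2^2$. If $j$ is fixed, $w_u\le\|h_0\|_2+\|h_1\|_2$, which is at most $2/\lambda$ times the value when $j$ is free. Hence
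\[
\E\{w_u^q\,1(j\text{ is fixed})\}\le\frac p{1-p}(2/\lambda)^q\,\E w_u^q\le4p\,\E w_u^q .
\]
Summing over the guards gives $\E\{w_u^q\,1(u\text{ is broken})\}\le32p\,\E w_u^q=(\eps_0/32)\E w_u^q$. Taking expectations in \eqref{eq:all}, we conclude that
\[
\E w_o^q\le\E\sum_uw_u^q\le\frac{32K}{\eps_0}\,\E\|\Delta^\omega\|_2^q .
\]
Combine this with \eqref{eq:upper} and \eqref{eq:lowero}, divide by $D^{2q/3}$, and raise to the power $3/q$. The result is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Split the markers into blocks $J_1$, $J_2$ and $J_3$, containing three, three and one marker of each non-exceptional class. For $c\in\mathbb R^K$, apply Theorem \ref{thm:main} on the nodes $J_1$, with the matrix $A$ for both mixtures and with the positive and negative parts of $c$ as weights. Distinct rows differ by at least $d$ somewhere on $J_1$, so \eqref{eq:entry} gives $\cD\ge d\|c\|_1/4$ under every alignment. The marginals on $J_1$ therefore satisfy $\|\sum_ic_iP_i\|_1\ge\|c\|_1/B$, with $B=(2K)^{C(d)}$. By duality there are functions $f_i$ of $G_{J_1}$ with $|f_i|\le B$ and $\int f_i\,dP_k=1(i=k)$. Let $g_i$ be such functions of $G_{J_2}$.

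Write $\approx$ for an entrywise error of at most $(2K/\rho_{\min})^{C(d)}\|P_\theta-P_{\tilde\theta}\|_1$. Since $\cD\le2$, we may assume that $\|P_\theta-P_{\tilde\theta}\|_1\le(2K/\rho_{\min})^{-C(d)}$ with as large a $C(d)$ as needed. Pad $\tilde\theta$ to $K$ classes, and let $X_{ik}=\int f_i\,d\tilde P_k$ and $Z_{ki}=\tilde\rho_k\int g_i\,d\tilde P_k$. Comparing the means of $f_ig_{i'}$ and $f_ig_{i'}G_j$ under the two laws gives
\[
XZ\approx\diag(\rho),\qquad X\diag(\tilde A_{\cdot j})Z\approx\diag(A_{\cdot j})\diag(\rho),\quad j\in J_3 .
\]
By the first relation, $X$ and $Z$ have inverses of norm at most $(2K/\rho_{\min})^{C(d)}$. The second then yields $X_{ik}(\tilde A_{kj}-A_{ij})\approx0$. Distinct rows of $A$ differ by at least $d$ somewhere on $J_3$, so all but one entry in each column of $X$ are $\approx0$. By the bound on $X^{-1}$, the remaining entries lie in distinct rows. After relabelling $\tilde\theta$, the matrix $X$ is therefore diagonal up to $\approx$, and hence so is $Z$.

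For $j\notin J_1$, the means of $f_i$ and $f_iG_j$ give $\rho_i\approx\tilde\rho_iX_{ii}$ and $\rho_iA_{ij}\approx\tilde\rho_iX_{ii}\tilde A_{ij}$. Thus $\tilde A_{ij}\approx A_{ij}$. For $j\in J_1$, use $g_i$ and $Z$ instead. It follows that $\tilde\theta\in\cP(K,d/2)$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
For fixed $J$, the trace of an event in $\mathcal A_s$ on $m$ points is determined by the signs of $m$ polynomials of degree at most $s+1$ in $\ell=2K(s+1)$ variables. For $m\ge\ell$, Warren's bound allows at most $\{8e(s+1)m/\ell\}^\ell$ sign patterns \citep{GJ}. There are at most $n^s$ sets $J$, so $\mathcal A_s$ has VC dimension at most $CKs\log n$. For a class of VC dimension $V$, the maximal deviation of $P_T$ from $P_\theta$ is at most $C\sqrt{\{V+\log(1/\alpha)\}/T}$ with probability at least $1-\alpha$ \citep{DL}. We work on this event, where the deviation is at most $t/2$ if $C_0$ is large enough.

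Comparing the criterion at $\hat\theta$ and at $\theta$ gives $k(\hat\theta)\le k(\theta)$ and $|P_{\hat\theta}(E)-P_\theta(E)|\le Kt$ for all $E\in\mathcal A_s$. By the definition of $\mathcal A_s$, the marginals of $P_{\hat\theta}$ and $P_\theta$ on any $s$ nodes are within $2Kt$ in $\ell_1$. Part (ii) now follows from Theorem \ref{thm:main}.

For part (i), apply Theorem \ref{thm:main} to a set of $s$ nodes that contains a given node $j$ and the markers of both $\theta$ and $\hat\theta$. The alignment does not depend on $j$, and \eqref{eq:entry} gives the stated bound. If the bound is less than $\rho_{\min}$, every true class is aligned with a fitted class of positive weight, so $k(\hat\theta)\ge k(\theta)$.
\end{proof}

\end{document}
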